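\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Cc{\mathcal{C}}
\newcommand\Ee{\mathcal{E}}
\newcommand\Gg{\mathcal{G}}
\newcommand\Pp{\mathcal{P}}
\newcommand\Zz{\mathcal{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\up[1]{\langle #1\rangle}
\newcommand\eps{\varepsilon}
\newcommand\step[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{lemma}{\textsc{Lemma}}[section]
\newtheorem{proposition}[lemma]{\textsc{Proposition}}
\numberwithin{equation}{section}

\begin{document}

\title{The diameter of the randomly oriented\\ divisor graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The divisor graph $G_N$ has the vertices $1,2,\ldots,N$, two distinct integers being joined when one of them divides the other. A \emph{chain} of length $\ell$ is a sequence $n_1-n_2-\cdots-n_\ell$ of distinct positive integers in which, of any two consecutive terms, one divides the other. A \emph{subchain} is a run of consecutive terms of a chain.

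Fix a real number $\rho$ with $0<\rho<1$. Direct the edges of $G_N$ independently: \emph{upwards}, from the divisor to the multiple, with probability $\rho$, and \emph{downwards} with probability $1-\rho$. This is the randomly oriented divisor graph. Let $d(m,n)$ be the least number of edges in a directed path from $m$ to $n$, with $d(m,n)=+\infty$ if there is no such path. We study the diameter $\Delta(N)$ of the largest strongly connected component, that is, the maximum of $d(m,n)$ for $m$ and $n$ in this component. Ties between components may be broken in any way.

We write $\alpha\ll\beta$ or $\alpha=O(\beta)$ if $|\alpha|$ is at most a constant times $\beta$, and $\alpha\asymp\beta$ if $\alpha\ll\beta\ll\alpha$. These constants, and the rates of convergence in the notation $o$, may depend on $\rho$ and on the quantities that are said to be fixed.

The longest chain of $G_N$ was studied by Pomerance \cite{Pom}, Pollington \cite{Pol} and Tenenbaum \cite{Ten2}, and Saias \cite{Sai1} proved that its length is $\asymp N/\log N$. The random orientation was introduced by Kim and Phillips \cite{KP}, who showed that the largest strongly connected component has expected size $(1+o(1))N$.

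On the basis of simulations, Kim and Phillips conjectured (Conjecture~6 of \cite{KP}) that the expected diameter grows like $\log N$:
\begin{equation}\label{conj}
\EE\,\Delta(N)\sim c_\rho\log N .
\end{equation}
They also cautioned that their data could hide a much slower growth, such as $\log\log N$. We know of no earlier nontrivial bound for $\Delta(N)$. Our main purpose is to disprove \eqref{conj} and to find the formula that replaces it.

For $t\ge1$, let $\up t$ be the least power of $2$ that is at least $t$. Put
$$
u=\frac{\log\log N}{\log\log\log N}
\qquad\text{and}\qquad
\kappa=\frac13\Big(\frac1{\log(1/\rho)}+\frac1{\log(1/(1-\rho))}\Big).
$$

\begin{theorem}\label{T1}
Fix $0<\rho<1$ and $0<\eps<1/2$. With probability tending to $1$ as $N\to+\infty$, we have
$$
(1-\eps)\,\frac{\kappa\log N}{\up{(1+\eps)u}}\ \le\ \Delta(N)\ \le\ (1+\eps)\,\frac{\kappa\log N}{\up{(1-\eps)u}} .
$$
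The same inequalities hold for $\EE\,\Delta(N)$ when $N$ is large enough. In particular
$$
\EE\,\Delta(N)\asymp\frac{\log N\,\log\log\log N}{\log\log N}.
$$
\end{theorem}

The powers of $2$ come from an extremal problem in which chance plays no part. Let $m(L)$ be the least possible mean of the degrees in $G_N$ of the terms of a chain of length $L$, the minimum being taken over all $N$ and all such chains of $G_N$. Put $U(L)=\log L/\log\log L$.

\begin{theorem}\label{T2}
Fix $0<\eps<1/2$. When $L$ is large enough, we have
$$
\Big(\frac32-\eps\Big)\up{(1-\eps)U(L)}\ \le\ m(L)\ \le\ \Big(\frac32+\eps\Big)\up{(1+\eps)U(L)}.
$$
\end{theorem}

Theorem~\ref{T1} shows that $\EE\,\Delta(N)/\log N$ tends to $0$ for every $\rho$, and that it does so by steps. As long as $u/\up u$ stays in a compact subset of $(1/2,1)$, we have
\begin{equation}\label{asym}
\EE\,\Delta(N)\sim\frac{\kappa}{\up u}\,\log N .
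\end{equation}
So the diameter is asymptotically proportional to $\log N$ over very long ranges, but the coefficient is halved each time $u$ passes a power of $2$. The limit points of $u\,\EE\,\Delta(N)/\log N$ fill the interval $[\kappa/2,\kappa]$. When $u$ is asymptotic to a power of $2$, the theorem places $\Delta(N)$ between the two neighbouring steps; we do not describe the transition itself.

\section{Chains and the condition of Schinzel and Szekeres}

The letters $p$ and $P$ denote primes. As usual, $\tau(n)$ is the number of divisors of $n$, and $\omega(n)$ and $\Omega(n)$ count its prime factors without and with multiplicity. For $n\le N$ we define the \emph{weight}
$$
w(n)=\tau(n)+N/n .
$$
The weight of a set or of a chain is the sum of the weights of its elements. The degree of $n$ in $G_N$ is $\tau(n)+\lfloor N/n\rfloor-2$, so that
\begin{equation}\label{deg}
\deg n\le w(n)\le \deg n+3 .
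\end{equation}

For primes $q_1\le\cdots\le q_k$ and a real number $t$, the condition
\begin{equation}\label{SS}
q_{j+1}\le t\,q_1\cdots q_j\qquad(0\le j<k)
\end{equation}
goes back to Schinzel and Szekeres \cite{SchSze}. Tenenbaum (Lemma~2.2 of \cite{Ten1}) showed that it holds exactly when the ratios of consecutive divisors of $q_1\cdots q_k$ are at most $t$. Its role in the study of long chains was brought out in \cite{Ten2} and \cite{Sai1}. We shall see that most terms of a chain of small weight satisfy an approximate form of \eqref{SS}, and so have many prime factors.

We need two classical estimates: the upper bound sieve and the prime number theorem (see Chapters 3 and 6 of \cite{MV}).

\begin{lemma}\label{classical}
\textup{(i)} Uniformly for $X>0$ and $y\ge2$, the number of integers in $(1,X]$ with no prime factor $\le y$ is $\ll X/\log y$.

\textup{(ii)} For $X\ge2$ we have $\pi(X)=\int_2^X dt/\log t+O(X/\log^3X)$.
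\end{lemma}

For $z\ge2$, write $n=a_z(n)b_z(n)$, where the prime factors of $a_z(n)$ are $<z$ and those of $b_z(n)$ are $\ge z$.

\begin{lemma}\label{cut}
On a chain $\Cc$ of $G_N$, the function $b_z$ takes at most $1+2w(\Cc)/z$ values.
\end{lemma}

\begin{proof}
Let $r$ be the number of terms $\le N/z$. Each has weight at least $z$, so $r\le w(\Cc)/z$. Deleting these terms leaves at most $r+1$ subchains, all contained in $(N/z,N]$. In such a subchain one passes from a term to the next by multiplying or dividing by an integer $<z$, so $b_z$ is constant on it.
\end{proof}

\noindent\textbf{Remark.} Cutting a chain into pieces that each have a common factor is a device of Saias; see \cite{Sai1} and Section~3 of \cite{Sai3}. The invariance of the large prime factors on the components of $(N/z,N]$ is also used by McNew \cite{McN}.

\medskip

In the rest of this section $y\ge4$ is fixed. Let $\omega_y(n)$ be the number of distinct primes $>y$ that divide $n$, let $R(n)$ be their product, and put $T(n)=\tau(n)2^{-\omega_y(n)}$. The function $T$ is multiplicative and $\ge1$, so $T(a_z(n))\le T(n)$.

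\begin{lemma}\label{rankin}
Uniformly for $0<\eta\le1$ and $X>0$, the number of integers $a\ge1$ with $R(a)^{1+\eta}T(a)^2\le X$ is $\ll X\eta^{-3}$.
\end{lemma}

\begin{proof}
This number is at most $X\sum_a R(a)^{-1-\eta}T(a)^{-2}$. The Euler factor of this series is $\sum_{\nu\ge0}(\nu+1)^{-2}<2$ when $p\le y$, and
$$
1+p^{-1-\eta}\sum_{\nu\ge1}\frac4{(\nu+1)^2}\le1+3p^{-1-\eta}
$$
when $p>y$. The series is therefore at most $2^y\zeta(1+\eta)^3$.
\end{proof}

The next lemma is the main arithmetic ingredient of the upper bound in Theorem~\ref{T1} and of the lower bound in Theorem~\ref{T2}.

\begin{lemma}\label{many}
Fix $C\ge1$ and $0<\eps<1$. Let $L$ be large enough, put $U=U(L)$, and let $h$ be a positive integer with $2^{h-1}\le(1-\eps)U$. Let $N$ be arbitrary, and let $\Cc$ be a chain of $G_N$ of length $L$ with $w(\Cc)\le CUL$. Then, with $O(L/\log U)$ exceptions, each term $n$ of $\Cc$ satisfies $w(n)\le U\log U$ and has at least $h$ distinct prime factors in $(y,L)$.
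\end{lemma}

\begin{proof}
Put $\lambda=\log U$ and $\eta=\lambda^{-2}$, and note that $\lambda\sim\log\log L$. Let $\Zz$ be the set of those numbers $L^{(1+\eta)^{-i}}$, $i=0,1,2,\ldots$, that are at least $2$. Then $|\Zz|\ll\lambda^3$.

Let $z\in\Zz$. Since $z\le L$, Lemma~\ref{cut} shows that $b_z$ takes at most $3CUL/z$ values on $\Cc$. As $n$ is determined by $a_z(n)$ and $b_z(n)$, it follows from Lemma~\ref{rankin} that the number of terms with
\begin{equation}\label{bad}
R(a_z(n))^{1+\eta}\,T(a_z(n))^2\le\frac z{U\lambda^{10}}
\end{equation}
is
$$
\ll\frac{UL}z\cdot\frac z{U\lambda^{10}}\cdot\lambda^6=\frac L{\lambda^4}.
$$
We discard the terms that satisfy \eqref{bad} for some $z\in\Zz$, and those of weight greater than $U\lambda$. This removes $O(L/\lambda)$ terms.

Let $n$ be a remaining term, and let $q_1<\cdots<q_k$ be its prime factors in $(y,L)$. Put $q_{k+1}=L$ and $t=U\lambda^{10}T(n)^2$. For $0\le j\le k$ we have $4\le q_{j+1}\le L$, so there is a $z\in\Zz$ with $z\le q_{j+1}\le z^{1+\eta}$. For this $z$ we have $R(a_z(n))\le q_1\cdots q_j$. Since \eqref{bad} fails, $z<t(q_1\cdots q_j)^{1+\eta}$. We obtain the following form of \eqref{SS}:
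\begin{equation}\label{approxSS}
q_{j+1}\le(t\,q_1\cdots q_j)^{(1+\eta)^2}\qquad(0\le j\le k).
\end{equation}
Thus $\log(t\,q_1\cdots q_j)$ is multiplied by at most $2(1+\eta)^2$ when $j$ increases by $1$. The case $j=k$ of \eqref{approxSS} now gives
\begin{equation}\label{logL}
\log L\le(1+\eta)^{2k+2}\,2^k\log t .
\end{equation}

Suppose that $k\le h-1$. Then $2^k\le(1-\eps)U$, so $k\ll\lambda$ and $(1+\eta)^{2k+2}=1+O(1/\lambda)$. Moreover $T(n)\le\tau(n)/2^k\le\lambda U/2^k$. Using $2^k\log(U/2^k)\le U$, we find
$$
2^k\log t\le2^k\Big(\lambda+12\log\lambda+2\log\frac U{2^k}\Big)\le(1-\eps)U\lambda+O(U\log\lambda).
$$
Since $U\lambda\sim\log L$, this contradicts \eqref{logL} for large $L$. Hence $k\ge h$.
\end{proof}

In Section~5 we shall only be able to use divisors from a set of small density. Let $\Ee_y$ be the set of integers of the form $m$ or $pm$, where $p\le y$, and $m>1$ has no prime factor $\le y$. Let $\tau_y(n)$ be the number of divisors of $n$ that belong to $\Ee_y$. By Lemma~\ref{classical}(i) we have, with absolute constants,
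\begin{equation}\label{sparse}
|\Ee_y\cap[1,X]|\ll\frac X{\log y}\Big(1+\sum_{p\le y}\frac1p\Big)\ll X\,\frac{\log\log y}{\log y}\qquad(X\ge1).
\end{equation}

\begin{lemma}\label{threehalves}
Let $g\ge1$ be an integer, and let $\Cc$ be a chain of length $L$ in which exactly $r$ terms satisfy $\omega_y(n)<g$. Then
$$
\sum_{n\in\Cc}\tau_y(n)\ge(2^g-1)\Big(\frac32L-2r-\frac12\Big).
$$
\end{lemma}

\begin{proof}
Deleting the $r$ terms leaves at most $r+1$ subchains, of total length $L-r$. It is therefore enough to treat the case $r=0$. We sort the terms into three types.

\smallskip
\emph{Type 1:} $\omega(n)=\Omega(n)=g$. Then $\tau_y(n)=2^g-1$.

\emph{Type 2:} $\omega(n)=g$ and $\Omega(n)=g+1$. Then $\tau_y(n)=3\cdot2^{g-1}-1\ge\frac32(2^g-1)$.

\emph{Type 3:} all other terms. Then $\tau_y(n)\ge2(2^g-1)$. This is clear if $n$ has a prime factor $\le y$. If it has none, then $\tau_y(n)=\tau(n)-1$, and $\tau(n)\ge2^{g+1}$ because either $\omega(n)\ge g+1$, or $\omega(n)=g$ and $\Omega(n)\ge g+2$.
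\smallskip

Two terms with the same value of $\Omega$ are never consecutive. Also, an integer of type~2 has only one neighbour of type~1, namely the product of its distinct prime factors. So there is a term of type~3 between any two terms of type~1. The terms of type~1 thus outnumber those of type~3 by at most one, and the result follows.
\end{proof}

\section{Components}

Reversing all the edges exchanges $\rho$ and $1-\rho$. It preserves the strongly connected components and their diameters. We shall use this symmetry several times.

Let $\Gg$ be the event that $d(n,1)\le2$ and $d(1,n)\le2$ for every $n\le\sqrt N$. The second assertion below is essentially due to Kim and Phillips \cite{KP}, who also argue with short paths to the vertex~$1$.

\begin{lemma}\label{core}
We have $\PP(\Gg)=1-O(N^{-2})$. With probability tending to $1$, the strongly connected component of $1$ has more than $N/2$ vertices, and so is the largest one.
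\end{lemma}

\begin{proof}
Let $2\le n\le\sqrt N$. The paths $n\to jn\to1$, for $2\le j\le\sqrt N$, have no edge in common, and each is present with probability $\rho(1-\rho)$. The same is true of the opposite paths. Hence $\Gg$ fails with probability at most $2\sqrt N\,(1-\rho(1-\rho))^{\sqrt N-2}$.

An integer $n\in(\sqrt N,N]$ has at least $\tau(n)/2$ divisors $\le\sqrt N$. If $\Gg$ holds and $n$ is outside the component of $1$, then the edges joining $n$ to these divisors are all directed upwards or all directed downwards. This has probability at most $\rho^{\tau(n)/2}+(1-\rho)^{\tau(n)/2}$. For each constant $C$, the integers with $\tau(n)\le C$ have density $0$. So the expected number of vertices outside the component of $1$ is $o(N)$, and Markov's inequality applies.
\end{proof}

\section{Lower bound for $\Delta(N)$}

\step{a) A recursive family of chains}

We join dilated copies of one chain by connecting terms, in the manner of Tenenbaum \cite{Ten2} and Saias (see formula (1.3) of \cite{Sai2}). Their constructions aim at great length. Here the primes and the end terms are chosen so as to keep the weight small.

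Let $h$ be a large integer and $H=2^h$. Put $z_0=H/h^2$ and $v_0=1$. For $0\le j<h$, let $\Pp_j$ be the set of primes in $((1-1/h)z_j,z_j]$, and put
$$
r_j=|\Pp_j|,\qquad\mu_j=\up{z_j/r_j},\qquad z_{j+1}=z_j^2/\mu_j,\qquad v_{j+1}=\mu_jv_j .
$$
If $z_j\ge z_0$, then $h\ll\log z_j$, and Lemma~\ref{classical}(ii) gives $r_j\asymp z_j/(h\log z_j)$. Hence $\mu_j\asymp h\log z_j$, and in particular $2\le\mu_j\le\sqrt{z_j}$. By induction the definitions make sense, and
\begin{equation}\label{sizes}
z_j^{3/2}\le z_{j+1}\le z_j^2,\qquad\log\mu_j\ll j+\log h\qquad(0\le j<h).
\end{equation}
The sets $\Pp_j$ are therefore disjoint, and they contain neither $2$ nor $3$. Put $K_j=6v_jz_j$, so that $K_{j+1}=z_jK_j$. Finally, put $\alpha_0=\beta_0=\gamma_0=1$ and
$$
\alpha_j=2v_j,\qquad\beta_j=3v_j,\qquad\gamma_j=6v_j\qquad(1\le j\le h).
$$

Let $\Cc_0$ consist of the single term $1$. If $p_1<\cdots<p_r$ are the elements of $\Pp_j$, we define $\Cc_{j+1}$ to be the sequence
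\begin{equation}\label{rec}
\begin{split}
\alpha_{j+1}-p_1\alpha_{j+1}&-p_1\Cc_j-\gamma_jp_1p_2-p_2\Cc_j-\gamma_jp_2p_3-\cdots\\
&\cdots-\gamma_jp_{r-1}p_r-p_r\Cc_j-p_r\beta_{j+1}-\beta_{j+1},
\end{split}
\end{equation}
where $p\,\Cc_j$ is obtained by multiplying each term of $\Cc_j$ by $p$.

\begin{lemma}\label{ischain}
For $0\le j\le h$, the sequence $\Cc_j$ is a chain of integers $\le K_j$ that runs from $\alpha_j$ to $\beta_j$.
\end{lemma}

\begin{proof}
This holds for $j=0$. Assume it for some $j<h$. Since $\alpha_j$ divides $\alpha_{j+1}$ and $\gamma_j$, and $\beta_j$ divides $\beta_{j+1}$ and $\gamma_j$, any two consecutive terms of \eqref{rec} are related by divisibility. All terms are at most $z_jK_j$, because $\gamma_jz_j\le K_j$ and $\alpha_{j+1}<\beta_{j+1}=3\mu_jv_j\le K_j$.

No prime of $\Pp_j$ divides a term of $\Cc_j$. If we sort the terms of \eqref{rec} by their prime factors in $\Pp_j$, we see that they are distinct provided that $\alpha_{j+1}$ and $\beta_{j+1}$ do not occur in $\Cc_j$. By construction, the only terms of $\Cc_j$ with no prime factor $>3$ are $\alpha_j$ and $\beta_j$. These are at most $3v_j<\alpha_{j+1}$.
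\end{proof}

\step{b) Length and weight of the last chain}

\begin{proposition}\label{light}
As $H=2^h\to+\infty$, there are a real number $K\le H^H$ and a chain $\Cc$ of integers $\le K$, of length $\ell$, such that
$$
\log\ell\ge(1-o(1))H\log H,
$$
$$
\frac1\ell\sum_{n\in\Cc}\tau(n)\le\Big(\frac32+o(1)\Big)H
\qquad\text{and}\qquad
\frac1\ell\sum_{n\in\Cc}\frac Kn=o(H).
$$
\end{proposition}

\begin{proof}
We take $\Cc=\Cc_h$ and $K=K_h=6z_0\prod_{j<h}z_j\le6z_0^H\le H^H$. The length $\ell_j$ of $\Cc_j$ satisfies $\ell_{j+1}=r_j\ell_j+r_j+3$. Since $\mu_jr_j\ge z_j$, we have $z_{j+1}/\ell_{j+1}\le z_j/\ell_j$, and so
\begin{equation}\label{zl}
z_j/\ell_j\le z_0\qquad(0\le j\le h).
\end{equation}
By \eqref{sizes},
$$
2^{-h}\log z_h=\log z_0-\sum_{j<h}2^{-j-1}\log\mu_j=\log H-O(\log h).
$$
Together with \eqref{zl}, this gives the bound for $\ell$.

Let $t_j$ be the mean of $\tau(n)$ on $\Cc_j$. Each $v_j$ is a power of $2$ with $\log v_j\ll h^2$. So each of the $r_j+3$ terms of \eqref{rec} outside the copies of $\Cc_j$ has $O(h^2)$ divisors. Apart from four terms, $\Cc_1$ consists of $r_0$ primes and $r_0-1$ products of two distinct primes. Hence
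$$
t_1=3+O(h^2/r_0),\qquad t_{j+1}\le2t_j+O(h^2/\ell_j)\quad(1\le j<h).
$$
As $\ell_j\ge r_0\gg H/h^4$ for $j\ge1$, we obtain $t_h\le2^{h-1}(3+O(h^6/H))$.

Let $s_j$ be the mean of $K_j/n$ on $\Cc_j$, so that $s_0=6z_0$. For $p\in\Pp_j$ we have $K_{j+1}/(pn)\le(1-1/h)^{-1}K_j/n$. The quotient of $K_{j+1}$ by a term $\gamma_jp_ip_{i+1}$ is at most $24$, and its quotient by any of the four outer terms of \eqref{rec} is at most $3z_{j+1}$. With \eqref{zl}, this gives
$$
s_{j+1}\le(1-1/h)^{-1}s_j+24+12z_0 .
$$
Therefore $s_h\ll hz_0=H/h$.
\end{proof}

\begin{lemma}\label{extract}
Let $f\ge0$ have mean $\bar f$ on a chain of length $\ell$, and let $1\le L<\ell$. Then $f$ has mean at most $\bar f\,\ell/(\ell-L)$ on some subchain of length $L$.
\end{lemma}

\begin{proof}
Average over $\lfloor\ell/L\rfloor$ disjoint subchains of length $L$.
\end{proof}

\step{c) Lower bound for $\Delta(N)$}

Fix $0<\eps<1/2$ and put $H=\up{(1+\eps)u}$. We prove that, with probability tending to $1$,
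\begin{equation}\label{lower}
\Delta(N)\ge(1-\eps)\frac{\kappa\log N}H-2 .
\end{equation}
Let
$$
L=\Big\lfloor\frac{(1-\eps)\log N}{3H\log(1/\rho)}\Big\rfloor,
$$
and define $L'$ in the same way with $1-\rho$ in place of $\rho$. We have $u\log u\sim\log\log N$ and $(1+\eps)u\le H\le3u$. For large $N$, the chain of Proposition~\ref{light} therefore has $K\le(\log N)^4$ and $\ell\ge\log N$. In particular $L=o(\ell)$. We apply Lemma~\ref{extract} to
$$
f(k)=2\tau(k)\log\frac1\rho+\frac{2K}k\log\frac1{\rho(1-\rho)},
$$
and obtain a chain $k_1-\cdots-k_L$ of integers $\le K$ with
\begin{equation}\label{cost}
\sum_{i\le L}f(k_i)\le(3+o(1))HL\log\frac1\rho\le(1-\eps+o(1))\log N .
\end{equation}

For a prime $P\in(N/(2K),N/K]$, put $n_i=Pk_i$. Let $E_P$ be the event that the edges meeting the chain $n_1-\cdots-n_L$ are directed as follows:
\begin{itemize}
\item[(1)] $n_1\to n_2\to\cdots\to n_L\to1$;
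\item[(2)] every edge between $n_i$ and $n_j$ with $j>i+1$ points to $n_i$;
\item[(3)] every other edge meeting the chain points to its end in the chain.
\end{itemize}
Consider first the edges that join some $n_i$ to a divisor outside the chain, other than $\{n_L,1\}$. They are required to point upwards, and there are at most $\sum\tau(n_i)=2\sum\tau(k_i)$ of them. Each of the remaining edges is either $\{n_L,1\}$ or joins some $n_i$ to a proper multiple, so there are at most $\sum N/n_i\le2\sum K/k_i$ of these. By \eqref{cost},
$$
\PP(E_P)\ge\exp\Big(-\sum_{i\le L}f(k_i)\Big)\ge N^{-1+\eps-o(1)} .
$$

Suppose that $E_P$ holds. As $L\ge2$, rule (3) gives $1\to n_1$, so $n_1$ lies in the strongly connected component of $1$. A step within the chain raises the index by at most one, and the only edge leaving the chain is $n_L\to1$. Hence, for every vertex $m$ outside the chain,
\begin{equation}\label{through}
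d(n_1,m)=L+d(1,m).
\end{equation}
Exchanging $\rho$ and $1-\rho$ and reversing all directions, we obtain events $E'_P$ with the same lower bound for their probability. On $E'_P$, some multiple $n'_1$ of $P$ lies in the component of $1$ and satisfies $d(1,n_1')=L'$.

There are $N^{1-o(1)}$ primes $P$ in our interval. Split them into two classes of nearly equal size, and consider $E_P$ in the first class and $E'_P$ in the second. The event attached to $P$ involves only edges whose larger end is a multiple of $P$, and no integer $\le N$ is divisible by two of these primes. The events are therefore independent, and with probability tending to $1$ at least one occurs in each class. Then \eqref{through} gives $d(n_1,n_1')=L+L'$. With Lemma~\ref{core}, this proves \eqref{lower}.

\section{Upper bound for $\Delta(N)$}

A long shortest path to the vertex $1$ contains a long chain of integers that are not close to $1$. We first show that such a chain has small weight. Section~2 then provides many edges from its terms to their divisors, and we show that nearly all of these edges must point upwards.

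\step{a) Remote integers}

Call a vertex $n$ \emph{remote} if $d(n,m)\ge3$ for every $m\le\sqrt N$. Remote vertices exceed $\sqrt N$. On the event $\Gg$, every vertex with $d(n,1)\ge5$ is remote.

\begin{lemma}\label{remote}
There is a constant $c=c(\rho)\in(0,1)$ such that, for every set $F$ of vertices, the probability that all elements of $F$ are remote is at most $e^{-c\,w(F)}$.
\end{lemma}

\begin{proof}
Let $Q$ be this probability. We may assume that $F\subset(\sqrt N,N]$. The edges joining a remote vertex to its divisors $\le\sqrt N$ all point upwards, so
\begin{equation}\label{Q1}
Q\le\prod_{n\in F}\rho^{\tau(n)/2}.
\end{equation}
Next consider the paths $n\to jn\to j$, where $n\in F$ and $2\le j\le N/n$. Here $j<\sqrt N<n$. Either edge of such a path determines the factorization $j\cdot n$ of its larger end, and hence the pair $(n,j)$. So these paths have no edge in common. None of them is present if all elements of $F$ are remote, whence
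\begin{equation}\label{Q2}
Q\le\prod_{n\in F}\big(1-\rho(1-\rho)\big)^{\lfloor N/n\rfloor-1}.
\end{equation}
For $n\ge2$ we have $w(n)\le2\tau(n)+\lfloor N/n\rfloor-1$. It remains to take the geometric mean of \eqref{Q1} and \eqref{Q2}.
\end{proof}

\step{b) Counting chains by weight}

Put $A=6/c$. Call a chain of $G_N$ \emph{light} if its weight is at most $A\log N$, and \emph{heavy} otherwise.

\begin{lemma}\label{count}
Let $1\le L=o(\log N)$. There are at most $N^{1+o(1)}$ light chains of length $L$. For large $N$, the probability that some heavy chain of length $L$ consists of remote vertices is at most $N^{-2}$.
\end{lemma}

\begin{proof}
Let $\Cc$ run over the chains of length $L$. Summing successively over the terms from the last to the first, and using \eqref{deg}, we get $\sum_\Cc\prod_{n\in\Cc}w(n)^{-1}\le N$. By the inequality between the arithmetic and geometric means,
\begin{equation}\label{entropy}
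\sum_\Cc\big(w(\Cc)/L\big)^{-L}\le N .
\end{equation}
Uniformly for $W\ge\log N$ we have $(W/L)^L=e^{o(W)}$, since $W/L\to+\infty$. The first assertion follows on taking $W=A\log N$. For a heavy chain and large $N$, we have
$$
e^{-c\,w(\Cc)}\le N^{-cA/2}\,e^{-c\,w(\Cc)/2}\le N^{-3}\big(w(\Cc)/L\big)^{-L}.
$$
The second assertion now follows from Lemma~\ref{remote} and \eqref{entropy}.
\end{proof}

\step{c) Upper bound for $\Delta(N)$}

\begin{proposition}\label{nochain}
Fix $0<\eps<1/2$ and $B>0$. Put $H=\up{(1-\eps)u}$ and
$$
L=\Big\lceil\frac{B\log N}{3H\log(1/\rho)}\Big\rceil .
$$
The probability that $G_N$ contains a chain of length $L$ whose terms all satisfy $6\le d(n,1)\le+\infty$ is $\ll N^{-2}+N^{1-B+\eps/2}$.
\end{proposition}

\begin{proof}
Put $A'=(A+4)/c$, and fix $\delta\in(0,1)$ so small that
\begin{equation}\label{delta}
\delta A'\log(1/\delta)+\delta A/\rho\le\eps/4 .
\end{equation}
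By \eqref{sparse}, we can then fix $y\ge4$ such that
\begin{equation}\label{ydef}
|\Ee_y\cap[1,X]|\le\delta X\qquad(X\ge1).
\end{equation}
For a chain $\Cc$, let $V(\Cc)$ be the event that $\Gg$ holds and that $d(n,1)\ge6$ for all $n\in\Cc$. By Lemmas~\ref{core} and \ref{count}, it is enough to prove that
\begin{equation}\label{goal}
\PP(V(\Cc))\le N^{-4}+N^{-B+\eps/4+o(1)},
\end{equation}
uniformly over the light chains $\Cc$ of length $L$.

Let $\Cc$ be such a chain. Let $S$ be the set of edges $\{n,n/e\}$, where $n\in\Cc$ and $e\in\Ee_y$ divides $n$. Then $|S|=\sum_{n\in\Cc}\tau_y(n)\le A\log N$. We first bound $|S|$ from below. We have $L\asymp(\log N)/u$, so that $U=U(L)\sim u$ and $w(\Cc)\ll UL$. Writing $H=2^h$, we also have $2^{h-1}<(1-\eps)u\le(1-\eps/2)U$. By Lemma~\ref{many}, all but $o(L)$ terms $n$ have at least $h$ distinct prime factors in $(y,L)$ and satisfy $w(n)\le U\log U$.

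Each of these terms has a further prime factor greater than $L$. Otherwise we would have
$$
\frac N{U\log U}\le n\le L^{\Omega(n)}\le L^{\tau(n)}\le L^{U\log U}=N^{o(1)}.
$$
Lemma~\ref{threehalves} with $g=h+1$ now gives $|S|\ge(3-o(1))HL$, and therefore
\begin{equation}\label{rhoS}
\rho^{|S|}\le N^{-B+o(1)} .
\end{equation}

Let $D$ be the set of all divisors of terms of $\Cc$, so that $|D|\le A\log N$. Let $F$ be the random set of remote elements of $D$. Applying Lemma~\ref{remote} to each subset of $D$ of weight greater than $A'\log N$, we get
\begin{equation}\label{Fsmall}
\PP\big(w(F)>A'\log N\big)\le2^{A\log N}N^{-cA'}\le N^{-4}.
\end{equation}

Let $Y$ be the number of edges of $S$ that point downwards. Suppose that $V(\Cc)$ holds and that $w(F)\le A'\log N$. If an edge of $S$ is directed from $n$ to $m=n/e$, then $d(m,1)\ge5$, and so $m\in F$. For a given $m$, the edge is determined by $e\in\Ee_y\cap[1,N/m]$. Hence, by \eqref{ydef},
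$$
Y\le\sum_{m\in F}\delta\,\frac Nm\le\delta\,w(F)\le\delta A'\log N .
$$
On the other hand, the set $S$ does not depend on the orientation, so $Y$ is binomial with parameters $|S|$ and $1-\rho$. Markov's inequality for $\delta^Y$ and \eqref{delta} give
\begin{align*}
\PP(Y\le\delta A'\log N)&\le\delta^{-\delta A'\log N}(\rho+\delta)^{|S|}\\
&\le\rho^{|S|}\,N^{\delta A'\log(1/\delta)+\delta A/\rho}\le\rho^{|S|}N^{\eps/4}.
\end{align*}
With \eqref{rhoS} and \eqref{Fsmall}, this proves \eqref{goal}.
\end{proof}

Keep the notation of the proposition, and define $L'$ like $L$, with $1-\rho$ in place of $\rho$. By symmetry, the same bound holds for the probability that some chain of length $L'$ has $d(1,n)\ge6$ for all its terms. Suppose that no chain of either kind exists.

If $6\le d(n,1)<+\infty$, the first $d(n,1)-5$ vertices of a shortest path from $n$ to $1$ form a chain whose terms are at distance at least $6$ from $1$. So every finite $d(n,1)$ is at most $L+4$, and likewise every finite $d(1,n)$ is at most $L'+4$. The component of $1$ thus has diameter at most $L+L'+8$. In any other strongly connected component, either $d(n,1)=+\infty$ for all $n$, or $d(1,n)=+\infty$ for all $n$. A shortest path between two vertices of a component stays in it, so such a component has diameter less than $\max(L,L')$. We have proved that
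\begin{equation}\label{upper}
\PP\Big(\Delta(N)>\frac{B\kappa\log N}{\up{(1-\eps)u}}+10\Big)\ll N^{-2}+N^{1-B+\eps/2}.
\end{equation}

\section{End of the proof of Theorems 1 and 2}

The function $t\mapsto\up t$ is nondecreasing, and $(\log N)/u$ tends to infinity. So it is enough to prove the bounds of Theorem~\ref{T1} up to a factor $1+o(1)$, for every $\eps$: we may then apply them with $\eps/2$.

The lower bound in probability is \eqref{lower}, and it implies the lower bound for the expectation. The upper bound in probability is \eqref{upper} with $B=1+\eps$. For the expectation, put $X=\kappa(\log N)/\up{(1-\eps)u}$. Using \eqref{upper} with $B=1+\eps$ and with $B=4$, together with $\Delta(N)<N$, we obtain
$$
\EE\,\Delta(N)\le(1+\eps)X+10+O(XN^{-\eps/2})+O(N^{-1}).
$$
Since $t\le\up t<2t$, the order of magnitude follows. This proves Theorem~\ref{T1}.

For the upper bound in Theorem~\ref{T2}, apply Proposition~\ref{light} with $H=\up{(1+\eps)U(L)}$. Then $\log\ell\ge(1+\eps-o(1))\log L$, so $L=o(\ell)$. Lemma~\ref{extract} with $f(n)=\tau(n)+K/n$ gives a chain of length $L$ whose mean degree in $G_{\lfloor K\rfloor}$ is at most $(\frac32+o(1))H$.

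For the lower bound, put $U=U(L)$ and $2^h=\up{(1-\eps)U}$, and let $\Cc$ be a chain of length $L$ in some $G_N$. We may assume that its mean degree is at most $3U$, since otherwise there is nothing to prove. Then $w(\Cc)\le4UL$ by \eqref{deg}. We apply Lemma~\ref{many} with $y=4$, and then Lemma~\ref{threehalves} with $g=h$. As $\deg n\ge\tau(n)-1\ge\tau_y(n)$, the mean degree of $\Cc$ is at least $(\frac32-o(1))2^h$. This proves Theorem~\ref{T2}.

\end{document}
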